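\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[One-phase almost minimizers by energy comparison]{Regularity of one-phase almost minimizers by energy comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of David--Toro, David--Engelstein--Toro and De Silva--Savin on almost minimizers of the one-phase functional: Lipschitz continuity of the function and partial regularity of the free boundary. The first follows from one inequality between consecutive dyadic scales. The second rests on a single competitor, which shows that the deviation from a plane almost solves a Neumann problem. No viscosity solutions or barriers are needed.
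\end{abstract}

\maketitle

\section{Introduction}

We study almost minimizers of the one-phase functional
\[
J(u,U):=\int_U\big(|\nabla u|^2+\chi_{\{u>0\}}\big)\,dx,\qquad u\ge0,\quad U\subset\R^n,\quad n\ge2,
\]
and their free boundaries $F(u):=\p\{u>0\}\cap U$.

The theory of minimizers goes back to Alt and Caffarelli \cite{AC}. The size of their singular set was estimated in \cite{W,CJK,JS}; see \cite{V} for an exposition. Almost minimizers solve no equation. David and Toro \cite{DaT} showed that they are nevertheless Lipschitz, and David, Engelstein and Toro \cite{DaET} proved partial regularity of the free boundary using potential theory and an almost monotonicity formula. De Silva and Savin \cite{DS} then gave the shortest treatment that we know. They obtain the Lipschitz bound from a dichotomy and a separate $C^{1,\alpha}$ iteration. For the free boundary they develop a non-infinitesimal comparison principle, which lets them run the partial Harnack inequality and the improvement of flatness of \cite{D}.

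The aim of this note is to prove the two main theorems of \cite{DS} more simply, by comparing energies directly. Almost minimizers are defined in Section 2.

\begin{thm}\label{LIP}
Let $u$ be an almost minimizer in $B_1$ with constant $\kappa$ and exponent $\beta$. Then
\[
\|\nabla u\|_{L^\infty(B_{1/2})}\le C(n,\kappa,\beta)\big(1+\|u\|_{H^1(B_1)}\big).
\]
If $u(0)=0$, then $|\nabla u|\le L$ in $B_{r_0}$, where $L\ge1$ depends only on $n$, and $r_0\in(0,1)$ only on $n,\kappa,\beta$.
\end{thm}

\begin{thm}\label{FB}
Let $u$ be as in Theorem \ref{LIP}, and let $0<\alpha<1$, $\alpha\le\beta/2$. Then
\[
\cH^{n-1}(F(u)\cap B_{1/2})\le C(n,\kappa,\beta),
\]
and $F(u)$ is a $C^{1,\alpha}$ hypersurface outside a relatively closed set of Hausdorff dimension at most $n-5$. This set is empty if $n\le4$.
\end{thm}

These statements are slightly stronger than those in \cite{DS}, where $r_0$ also depends on $\|u\|_{H^1}$ and $\alpha\le\beta/(n+4)$.

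For Theorem \ref{LIP} we compare $u$ with its harmonic replacement $v$. If $v(0)$ is bounded, then so is $\nabla v$. If $v(0)$ is large, an inequality from \cite{AC} absorbs the volume term. Both cases lead to the same estimate, which multiplies over dyadic scales. A distinction according to the size of $v(0)$ is already made in \cite{DaT}; the simplification is that we never need to know whether a case persists at smaller scales. For a different recent proof for minimizers, see \cite{DHN}.

For Theorem \ref{FB} we use that $J$ differs by a null Lagrangian from the excess $\int_{\{u>0\}}|\nabla u-e|^2$, where $|e|=1$. By pushing the positivity set outwards and then lowering the graph, we show that $u-x\cdot e$ almost minimizes the Dirichlet integral on the \emph{fixed} set $\{u>0\}$, with no condition on $F(u)$ (Lemma \ref{key}). This gives both the linearized problem and the strong convergence needed for decay of the excess.

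The scheme of excess decay is De Giorgi's (see \cite{M}), and the Neumann linearization is that of \cite{D}. The closest variational work we know concerns exact solutions. Andersson, Shahgholian and Weiss \cite{ASW} linearize the two-phase problem for minimizers, using a weighted excess, completion of the square and a strip estimate. Long and Zhou \cite{LZ} obtain a Caccioppoli inequality from the sign of the normal derivative of $u-x\cdot e$. We have not found the competitor of Lemma \ref{key} in the literature.

Apart from textbook facts we quote one result, the dimension bound for the singular set of \emph{minimizers} (Theorem \ref{min}). It is also quoted in \cite{DS}, and it enters only in the final covering argument.

Section 2 contains the proof of Theorem \ref{LIP}. Non-degeneracy and compactness are treated in Section 3, and Theorem \ref{FB} is proved in Section 4.

\section{Lipschitz continuity}

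\begin{defn}
Let $\kappa\ge0$ and $\beta>0$. A non-negative $u\in H^1(U)$ is an \emph{almost minimizer} in $U$, with constant $\kappa$ and exponent $\beta$, if
\[
J(u,B_r(x))\le(1+\kappa r^\beta)\,J(v,B_r(x))
\]
whenever $B_r(x)\Subset U$ and $v-u\in H^1_0(B_r(x))$.
\end{defn}

The rescaling $u_{x,r}(y):=u(x+ry)/r$ is an almost minimizer with constant $\kappa r^\beta$. Unless otherwise indicated, $c$ and $C$ denote positive constants depending only on $n$.

\begin{lem}\label{step}
Let $0\le u\in H^1(B_1)$, let $v$ be its harmonic replacement in $B_1$, and assume that $J(u,B_1)\le(1+\sigma)J(v,B_1)$. Set
\[
a(r):=\Big(\fint_{B_r}|\nabla u|^2\Big)^{1/2},\qquad d:=\Big(\fint_{B_1}|\nabla(u-v)|^2\Big)^{1/2}.
\]
Then
\begin{equation}\label{rough}
d\le1+\sqrt\sigma\,(1+a(1)),\qquad a(1/2)\le Cv(0)+2^{n/2}d,
\end{equation}
and, for some $M=M(n)\ge1$,
\begin{equation}\label{onestep}
a(1/2)\le\max\{M,a(1)\}+C\sqrt\sigma\,(1+a(1)).
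\end{equation}
\end{lem}

\begin{proof}
Let $Z:=\{u=0\}\cap B_1$. Since $\int|\nabla(u-v)|^2=\int|\nabla u|^2-\int|\nabla v|^2$, the hypothesis gives
\begin{equation}\label{energy}
d^2\le\frac{|Z|}{|B_1|}+\sigma\,(1+a(1)^2).
\end{equation}
As $v\ge0$ is harmonic, $|\nabla v|\le Cv(0)$ in $B_{1/2}$. This proves \eqref{rough}, and \eqref{onestep} follows if $v(0)\le2^{n+1}$.

Suppose that $v(0)>2^{n+1}$. By the Poisson formula, $v(x)\ge2^{1-n}v(0)(1-|x|)$. Hardy's inequality for $u-v\in H^1_0(B_1)$ then yields the estimate of \cite[Lemma 3.2]{AC}:
\[
4^{1-n}v(0)^2|Z|\le\int_{B_1}\frac{(u-v)^2}{(1-|x|)^2}\le4|B_1|\,d^2 .
\]
Hence $|Z|/|B_1|\le d^2/4$, and \eqref{energy} improves to $d\le2\sqrt\sigma\,(1+a(1))$. Since $|\nabla v|^2$ is subharmonic,
\[
\fint_{B_{1/2}}|\nabla v|^2\le\fint_{B_1}|\nabla v|^2\le a(1)^2.
\]
Thus $a(1/2)\le a(1)+2^{n/2}d$, and \eqref{onestep} holds again.
\end{proof}

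Now let $u$ be an almost minimizer in $U$. For $B_r(x)\Subset U$ put
\[
A(x,r):=\max\Big\{M,\Big(\fint_{B_r(x)}|\nabla u|^2\Big)^{1/2}\Big\}.
\]
By \eqref{onestep}, $A(x,r/2)\le(1+C\sqrt{\kappa r^\beta})A(x,r)$. Multiplying over the radii $2^{-j}r$, we obtain at every Lebesgue point $x$ of $\nabla u$
\begin{equation}\label{lip}
|\nabla u(x)|\le\exp\big(C(n,\beta)\sqrt{\kappa r^\beta}\big)\,A(x,r).
\end{equation}
So $u$ is locally Lipschitz. To get a bound near $\{u=0\}$ that does not involve the norm of $u$, we prove a gradient estimate of Cheng--Yau type \cite{CY}, by the usual absorption of a weighted supremum.

\begin{prop}\label{log}
If $u$ is an almost minimizer in $B_2$ with $\kappa\le\kappa_0(n,\beta)$, then
\[
S:=\operatorname*{ess\,sup}_{x\in B_1}\,(1-|x|)\,|\nabla\log(1+u)(x)|\le C.
\]
\end{prop}

\begin{proof}
Let $\tau\in(0,1)$, to be chosen depending only on $n$. Take $\kappa_0\le\tau^{n+2}$ so small that the exponential in \eqref{lip} is at most $2$ for $r\le1$.

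Let $x$ be a Lebesgue point of $\nabla u$, let $B_r(x)\subset B_1$, and set $\ell:=\|\nabla u\|_{L^\infty(B_r(x))}$. We apply Lemma \ref{step} to $u_{x,r}$. By \eqref{rough} and \eqref{lip},
\[
d\le2+\tau^{1+n/2}\ell,\qquad|\nabla u(x)|\le2A(x,r/2)\le C(1+v(0)+d).
\]
By the mean value property and Poincar\'e's inequality for $v-u_{x,r}$,
\[
v(0)=\fint_{B_\tau}v\le\frac{u(x)}r+\tau\ell+C\tau^{-n/2}d .
\]
Therefore, for some $C_1=C_1(n)\ge1$,
\begin{equation}\label{point}
|\nabla u(x)|\le C_1\Big(\frac{u(x)}r+\tau\ell+\tau^{-n/2}\Big).
\end{equation}

We know that $S<\infty$. Set $\Lambda:=4C_1$ and assume that $S>2\Lambda$, as otherwise we are done. Choose $r=\Lambda\rho/S<\rho/2$, where $\rho:=1-|x|$. In $B_r(x)$ we have $|\nabla\log(1+u)|\le2S/\rho=2\Lambda/r$, so that
\[
\ell\le2\exp(2\Lambda)\,(1+u(x))\,S/\rho.
\]
Multiply \eqref{point} by $\rho/(1+u(x))$ and take the supremum in $x$:
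\[
S\le\tfrac14S+2C_1\tau\exp(2\Lambda)\,S+C_1\tau^{-n/2}.
\]
The choice $\tau=\exp(-2\Lambda)/(8C_1)$ gives $S\le2C_1\tau^{-n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LIP}]
The first estimate is \eqref{lip} with $r=1/4$. If $u(0)=0$, fix $r\le1/2$ with $\kappa r^\beta\le\kappa_0$. Proposition \ref{log} gives $|\nabla\log(1+u_{0,r})|\le C$ in $B_{1/2}$. As $u_{0,r}(0)=0$, both $u_{0,r}$ and its gradient are bounded in $B_{1/2}$ by a constant $L(n)$. We take $r_0=r/2$.
\end{proof}

\section{Non-degeneracy and compactness}

The results of this section are known \cite{DaT,DS}; we include short proofs.

Let $\M(\sigma)$ be the class of almost minimizers in $B_2$ with constant $\sigma$ and exponent $\beta$ that satisfy $|\nabla u|\le L$, with $L=L(n)$ from Theorem \ref{LIP}. If $u\in\M(\sigma)$ and $B_{2r}(x)\subset B_2$, then $u_{x,r}\in\M(\sigma r^\beta)$. We write $\Omega:=\{u>0\}$. For a ball $B\Subset B_2$ of radius at most $1$ and $v-u\in H_0^1(B)$ we have
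\begin{equation}\label{add}
J(u,B)-J(v,B)\le\sigma J(u,B)\le C\sigma\,|\Omega\cap B|.
\end{equation}
We also fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$, $\eta=1$ in $B_{1/2}$ and $|\nabla\eta|\le3$.

The first lemma is a density argument in the style of \cite{DCL}.

\begin{lem}[Non-degeneracy]\label{nd}
There is $\sigma_0(n)>0$ such that if $u\in\M(\sigma_0)$, $x\in\overline\Omega$, $r\le1$ and $B_r(x)\Subset B_2$, then
\[
|\Omega\cap B_r(x)|\ge cr^n,\qquad\sup_{B_r(x)}u\ge cr.
\]
\end{lem}

\begin{proof}
By continuity we may assume that $u(x)>0$. We translate $x$ to the origin and set
\[
V(r):=r^{-n}|\Omega\cap B_r|,\qquad m(r):=\min\Big\{1,\ r^{-1}\sup_{B_r}u\Big\}.
\]
The Lipschitz bound gives $m(r)^n\le CV(r)$. We claim that
\begin{equation}\label{vol}
V(r/2)\le C\,(m(r)+\sigma_0)\,V(r).
\end{equation}
This is clear if $m(r)=1$. Otherwise $v:=(u-m(r)\,r\,\eta(\cdot/r))^+$ vanishes in $B_{r/2}$ and outside $\Omega$, and $|\nabla v|^2\le|\nabla u|^2+Cm(r)\chi_\Omega$. So \eqref{vol} follows from \eqref{add}.

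Consequently, if $c_0(n)$ and $\sigma_0$ are small, $V(r)\le c_0$ implies $V(r/2)\le V(r)/2$. Iterating, we would get $V(2^{-j}r)\to0$, which is impossible since $u(0)>0$. Thus $V(r)>c_0$ for every admissible $r$. Now \eqref{vol} gives $m(r)+\sigma_0\ge c$, and we conclude by decreasing $\sigma_0$.
\end{proof}

\begin{lem}[Compactness]\label{cpt}
Let $u_k\in\M(\sigma_k)$ with $\sigma_k\to0$, and let $u_k\to u$ uniformly in $B_2$. Then $u\in\M(0)$, and $J(u_k,B)\to J(u,B)$ for each ball $B\Subset B_2$. If $F(u_k)\ni x_k\to x\in B_2$, then $x\in F(u)$.
\end{lem}

\begin{proof}
Let $v-u\in H^1_0(B)$, and extend $v$ by $u$. Take a ball $B'$ with $B\Subset B'\Subset B_2$ and a cutoff $\psi\in C_c^\infty(B')$ equal to $1$ on $B$. The function $\psi v+(1-\psi)u_k$ is a competitor for $u_k$ in $B'$, and its gradient is at most $L+o(1)$ in $B'\setminus B$. Together with lower semicontinuity, this gives
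\[
J(u,B)\le\liminf J(u_k,B)\le\limsup J(u_k,B)\le J(v,B)+C|B'\setminus B|.
\]
Shrinking $B'$ to $B$ we find that $u$ is a minimizer, and $v=u$ gives the convergence of the energies. Finally $u(x)=0$, while $\sup_{B_r(x)}u\ge cr$ for small $r$ by Lemma \ref{nd}.
\end{proof}

\section{Partial regularity of the free boundary}

\subsection{Almost minimizers and the Neumann problem}

For a unit vector $e$, the \emph{excess} of a function $u\ge0$ is
\[
E(u,e,B_r(x)):=r^{-n}\int_{\{u>0\}\cap B_r(x)}|\nabla u-e|^2=E(u_{x,r},e,B_1).
\]
Since $\nabla u=0$ a.e.\ in $\{u=0\}$,
\begin{equation}\label{null}
|\nabla u|^2+\chi_{\{u>0\}}=\chi_{\{u>0\}}|\nabla u-e|^2+2\,\p_eu\qquad\text{a.e.},
\end{equation}
and the integral of the last term depends only on the boundary values of $u$.

The next lemma is the main step. Note that $\zeta$ need not vanish on $F(u)$.

\begin{lem}\label{key}
Let $u\in\M(\sigma)$, $w:=u-x\cdot e$ and $0<\delta\le1/6$. If $\zeta$ is Lipschitz, supported in $B_{1/2}$, and $|\zeta|\le\delta$ in $\Omega$, then
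\[
2\,\Big|\int_\Omega\nabla w\cdot\nabla\zeta\Big|\le\int_\Omega|\nabla\zeta|^2+C\delta\,E(u,e,B_1)+C\sigma .
\]
\end{lem}

\begin{proof}
After truncating $\zeta$, which does not change it in $\Omega$, we have $\zeta\le\delta\eta$ everywhere. The map $\Phi(x):=x-\delta\eta(x)e$ is a diffeomorphism of $B_1$, equal to the identity near $\p B_1$, and $|D\Phi-I|\le3\delta$. Define the competitor $v$ by
\[
v(\Phi(x)):=\big(u(x)+\zeta(x)-\delta\eta(x)\big)^+ .
\]
Then $v=u$ near $\p B_1$, and $\{v>0\}\subset\Phi(\Omega\cap B_1)$. At a point $y=\Phi(x)$ where $v>0$, the two terms $\delta\eta$ cancel:
\[
v(y)-y\cdot e=w(x)+\zeta(x).
\]
By \eqref{add}, \eqref{null} and a change of variables,
\[
E(u,e,B_1)-C\sigma\le E(v,e,B_1)\le(1+C\delta)\int_{\Omega\cap B_1}|\nabla(w+\zeta)|^2 .
\]
Divide by $1+C\delta$ and expand the square, recalling that $E(u,e,B_1)=\int_{\Omega\cap B_1}|\nabla w|^2$. The same argument applies to $-\zeta$.
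\end{proof}

We also need to know, only qualitatively, that small excess implies flatness.

\begin{lem}\label{flat}
Given $\delta>0$, if $u\in\M(\sigma_0)$, $0\in F(u)$ and $E(u,e,B_1)$ is small enough depending on $n$ and $\delta$, then
\[
(x\cdot e-\delta)^+\le u(x)\le(x\cdot e+\delta)^+\qquad\text{in }\overline B_{1/2}.
\]
\end{lem}

\begin{proof}
Let $e=e_n$, and let $u_k$ be a sequence of such functions with excess tending to $0$. A subsequence converges uniformly to some $u$. Since $\nabla u_k-\chi_{\{u_k>0\}}e_n\to0$ in $L^2(B_1)$, we have $u=g(x_n)$ in $B_1$, with $g\ge0$ non-decreasing and $g'=1$ in $\{g>0\}$. Moreover $g(0)=0$, and $g(t)>0$ for $t>0$ by Lemma \ref{nd}. Hence $u=x_n^+$. By Lemma \ref{nd} again, $u_k=0$ in $\overline B_{1/2}\cap\{x_n\le-\delta/2\}$ for large $k$. Together with the uniform convergence, this gives both inequalities for large $k$.
\end{proof}

\subsection{Small excess implies regularity}

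From now on we fix $\alpha\in(0,1)$ with $\alpha\le\beta/2$.

\begin{thm}\label{epsreg}
There is $\bar\eps(n,\alpha)>0$ such that if $u\in\M(\bar\eps)$ and $E(u,e,B_1)\le\bar\eps$, then $F(u)\cap B_{1/8}$ is a (possibly empty) $C^{1,\alpha}$ hypersurface, and its $\cH^{n-1}$ measure is at most $C$.
\end{thm}

We obtain the theorem by iterating the following lemma.

\begin{lem}[Decay of the excess]\label{decay}
There are $\theta,\eps_0\in(0,1/8)$, depending on $n$ and $\alpha$, with the following property. If $0<\eps\le\eps_0$, $u\in\M(\eps_0\eps^2)$, $0\in F(u)$ and $E(u,e,B_1)\le\eps^2$, then
\[
E(u,e',B_\theta)\le\theta^{2\alpha}\eps^2\qquad\text{for some unit vector }e'.
\]
\end{lem}

\begin{proof}
The number $\theta$ is chosen at the end, depending only on $n$ and $\alpha$. If no $\eps_0$ works, there are $\eps_k\to0$ and $u_k\in\M(\sigma_k)$, with $\sigma_k/\eps_k^2\to0$, $0\in F(u_k)$ and $E(u_k,e_n,B_1)\le\eps_k^2$, for which the conclusion fails. Set
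\[
\Omega_k:=\{u_k>0\}\cap B_{1/2},\qquad D:=B_{1/2}\cap\{x_n>0\},\qquad w_k:=\frac{u_k-x_n-c_k}{\eps_k},
\]
where $c_k$ is the mean of $u_k-x_n$ over $B_{1/8}(e_n/4)$. Then $\int_{\Omega_k}|\nabla w_k|^2\le1$. By Lemma \ref{flat} there are $\delta_k\to0$ such that
\[
(x_n-\delta_k)^+\le u_k\le(x_n+\delta_k)^+\ \text{ in }B_{1/2},\qquad\text{hence}\qquad\eps_k|w_k|\le2\delta_k\ \text{ in }\Omega_k .
\]
Below, $\|\cdot\|$ is the norm of $L^2(\Omega_k)$.

\smallskip
\emph{Step 1: the limit.} By the Poincar\'e inequality and Rellich's theorem, there are a subsequence and $h\in H^1(D)$, with $\int_D|\nabla h|^2\le1$, such that
\[
w_k\to h\ \text{ in }L^2(D\cap\{x_n>t\})\ \text{ for all }t>0,\qquad
\chi_{\Omega_k}\nabla w_k\rightharpoonup\chi_D\nabla h\ \text{ in }L^2(B_{1/2}).
\]
Suppose that $\zeta_k$ are Lipschitz functions supported in $B_{1/2}$, with $\|\nabla\zeta_k\|$ bounded and $\eps_k\sup_{\Omega_k}|\zeta_k|\to0$. For fixed $t>0$, Lemma \ref{key} with $\zeta=t\eps_k\zeta_k$ gives, after division by $t\eps_k^2$,
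\[
2\,\Big|\int_{\Omega_k}\nabla w_k\cdot\nabla\zeta_k\Big|\le t\|\nabla\zeta_k\|^2+o(1).
\]
As $t$ is arbitrary,
\begin{equation}\label{weak}
\int_{\Omega_k}\nabla w_k\cdot\nabla\zeta_k\to0 .
\end{equation}
In particular $\int_D\nabla h\cdot\nabla\zeta=0$ for all $\zeta\in C_c^\infty(B_{1/2})$. Thus the even reflection of $h$ in $x_n$, still called $h$, is harmonic in $B_{1/2}$. With $q:=\nabla h(0)$ we have
\begin{equation}\label{harm}
q\cdot e_n=0,\qquad|\nabla h(x)-q|\le C|x|\quad\text{in }B_{1/8}.
\end{equation}

\emph{Step 2: convergence up to the free boundary.} Take $\varphi\in C_c^\infty(B_{1/2})$ with $\varphi=1$ in $B_{1/8}$ and $\p_n\varphi=0$ in $\{|x_n|\le1/8\}$, and set
\[
f_k:=\varphi\,(w_k-h).
\]
Then $\eps_k\sup_{\Omega_k}|f_k|\to0$, and $\|\p_nf_k\|$ is bounded by the choice of $\varphi$. We show that $\|f_k\|\to0$. By \eqref{null}, a.e.\ in $B_{1/2}$,
\[
\chi_{\Omega_k}\le\eps_k^2\,\chi_{\Omega_k}|\nabla w_k|^2+2\,\p_nu_k .
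\]
We multiply by $f_k^2$ and integrate the last term by parts:
\[
\|f_k\|^2\le\eps_k^2\sup_{\Omega_k}f_k^2+4\,\|u_kf_k\|\,\|\p_nf_k\| .
\]
Fix $t>0$. In $\{x_n\le t\}$ we have $u_k\le t+\delta_k$, and in $\{x_n>t\}$ we have $f_k\to0$ in $L^2$. So $\|f_k\|^2\le K(t+\delta_k)\|f_k\|+o(1)$, with $K$ independent of $t$ and $k$. Hence $\limsup\|f_k\|\le Kt$, and $\|f_k\|\to0$.

We may now use \eqref{weak} with $\zeta_k=\varphi f_k$, whose gradient is $\varphi^2\nabla(w_k-h)+2f_k\nabla\varphi$. This gives
\[
\int_{\Omega_k}\varphi^2\,\nabla w_k\cdot\nabla(w_k-h)\to0 .
\]
Also $\int_{\Omega_k}\varphi^2\,\nabla h\cdot\nabla(w_k-h)\to0$ by weak convergence. Subtracting, we obtain
\begin{equation}\label{strong}
\int_{\Omega_k\cap B_{1/8}}|\nabla w_k-\nabla h|^2\to0 .
\end{equation}

\emph{Step 3: conclusion.} Since $q\cdot e_n=0$,
\[
e_k':=\frac{e_n+\eps_kq}{|e_n+\eps_kq|}=e_n+\eps_kq+O(\eps_k^2).
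\]
By \eqref{strong} and \eqref{harm},
\[
\eps_k^{-2}E(u_k,e_k',B_\theta)\to\theta^{-n}\int_{D\cap B_\theta}|\nabla h-q|^2\le C\theta^2 .
\]
This is a contradiction if $\theta$ is chosen so that $C\theta^2<\theta^{2\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{epsreg}]
Here constants may depend on $\alpha$. Let $e=e_n$ and $\bar\eps:=2^{-n}\eps_0\eps^2$, with $\eps$ small. By Lemma \ref{nd}, for $x\in F(u)\cap B_{1/8}$, $r\le1/2$ and unit vectors $\nu,\nu'$,
\begin{equation}\label{dir}
|\nu-\nu'|^2\le C\big(E(u,\nu,B_r(x))+E(u,\nu',B_r(x))\big).
\end{equation}

Fix such a point $x$ and let $r_j:=\theta^j/2$. Since $2\alpha\le\beta$, we have $u_{x,r_j}\in\M(\eps_0\eps^2\theta^{2\alpha j})$. So Lemma \ref{decay} can be iterated, starting from $\nu_0=e_n$, and gives unit vectors $\nu_j$ with $E(u,\nu_j,B_{r_j}(x))\le\eps^2\theta^{2\alpha j}$. By \eqref{dir}, $|\nu_{j+1}-\nu_j|\le C\eps\theta^{\alpha j}$. Hence $\nu_j$ converges to a unit vector $\nu(x)$, and
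\begin{equation}\label{camp}
|\nu(x)-e_n|\le C\eps,\qquad E(u,\nu(x),B_r(x))\le C\eps^2r^{2\alpha}\quad\text{for }r\le1/2 .
\end{equation}
For $x,y\in F(u)\cap B_{1/8}$ and $r=|x-y|$ we have $B_r(x)\subset B_{2r}(y)$. Thus \eqref{dir} and \eqref{camp} give $|\nu(x)-\nu(y)|\le C\eps|x-y|^\alpha$.

By \eqref{camp}, $E(u,e_n,B_r(x))\le C\eps^2$ for all $r\le1/2$. If $\eps$ is small, Lemma \ref{flat} applies to $u_{x,2|z|}$ with $\delta=1/8$, and yields
\[
(z_n-|z|/4)^+\le u(x+z)\le(z_n+|z|/4)^+\qquad\text{for }|z|\le1/4 .
\]
So $u$ is positive in an open cone above $x$ and vanishes in the opposite cone. Neither cone meets $F(u)$, and every vertical line close to $x$ crosses $F(u)$ between them. Therefore $F(u)\cap B_{1/8}$ is the graph of a $1$-Lipschitz function $g$ over an open subset of $\R^{n-1}$. This gives the bound on its measure.

Since $E(u,\nu(x),B_r(x))\to0$ as $r\to0$, Lemma \ref{flat} also shows that $(y-x)\cdot\nu(x)=o(|y-x|)$ as $y\to x$ in $F(u)$. Hence $g$ is differentiable everywhere, and its graph has the H\"older continuous normal $\nu$. Thus $g\in C^{1,\alpha}$.
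\end{proof}

\subsection{The singular set and the measure of the free boundary}

We use the following theorem on minimizers. It combines the dimension reduction of Weiss \cite{W} with the classification of minimizing cones in dimensions $n\le4$ \cite{CJK,JS}; see also \cite{V}.

\begin{thm}\label{min}
Let $u\ge0$ minimize $J$ in every ball $B\Subset B_2$. There is a set $\Sigma\subset F(u)$, empty if $n\le4$ and of Hausdorff dimension at most $n-5$ otherwise, with the following property. For each $x\in F(u)\setminus\Sigma$ there are radii $r_j\to0$ and a unit vector $e$ such that $u_{x,r_j}(y)\to(y\cdot e)^+$ locally uniformly.
\end{thm}

Call $x\in F(u)$ \emph{regular} if $F(u)$ is a $C^{1,\alpha}$ hypersurface near $x$, and \emph{singular} otherwise. The singular points form a relatively closed set. We finish with the covering argument indicated in \cite{DS} (see also \cite{DS2}), which gives both conclusions of Theorem \ref{FB} at once.

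\begin{lem}\label{cover}
Let $\max\{0,n-5\}<s\le n-1$. There are $\sigma_*,N>0$, depending on $n,\alpha,\beta,s$, such that for every $u\in\M(\sigma_*)$
\[
F(u)\cap\overline B_1\subset R\cup\bigcup_iB_{r_i}(x_i).
\]
Here $R$ is a set of regular points with $\cH^{n-1}(R)\le N$, and the balls are finitely many, with $x_i\in\overline B_1$, $r_i\le1/2$ and $\sum r_i^s\le1/2$. If $n\le4$, no balls are needed.
\end{lem}

\begin{proof}
Suppose that the conclusion fails for some $u_k\in\M(1/k)$ with $N=k$. Each $u_k$ vanishes somewhere in $\overline B_1$, so by Lemma \ref{cpt} a subsequence converges uniformly to some $u\in\M(0)$. Let $\Sigma$ be given by Theorem \ref{min}. Since $\cH^s(\Sigma)=0$, we can cover $\Sigma\cap\overline B_1$ by countably many balls $B_{r_i}(x_i)$ with $x_i\in\overline B_1$, $r_i\le1/2$ and $\sum r_i^s\le1/2$. If $n\le4$ we use none.

By \eqref{null}, the excess converges along any sequence as in Lemma \ref{cpt}. Let $x\in(F(u)\cap\overline B_1)\setminus\Sigma$. As $(y\cdot e)^+$ has zero excess, there are $\rho_x\le1/2$ and $e$ with $E(u,e,B_{\rho_x}(x))<\bar\eps$. The same inequality then holds for $u_k$ when $k$ is large. By Theorem \ref{epsreg}, for such $k$ the set $F(u_k)\cap B_{\rho_x/8}(x)$ consists of regular points and has measure at most $C$.

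Finitely many of the balls $B_{r_i}(x_i)$ and $B_{\rho_x/8}(x)$ cover the compact set $F(u)\cap\overline B_1$. By the last assertion of Lemma \ref{cpt}, they also cover $F(u_k)\cap\overline B_1$ for large $k$. So $u_k$ satisfies the conclusion with $N$ independent of $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FB}]
Fix $s$ as in Lemma \ref{cover}, and assume first that $u\in\M(\sigma_*)$. We apply the lemma to $u$, then to each $u_{x_i,r_i}\in\M(\sigma_*)$, and so on. The balls of the $j$-th generation satisfy $\sum r^{n-1}\le\sum r^s\le2^{-j}$. Hence the regular sets produced at all stages have total measure at most $N\sum_{j\ge0}2^{-j}=2N$. The rest of $F(u)\cap\overline B_1$ is covered by the balls of every generation, so it is $\cH^s$-null, and therefore $\cH^{n-1}$-null. Thus
\[
\cH^{n-1}(F(u)\cap\overline B_1)\le2N,
\]
and the singular points in $\overline B_1$ form an $\cH^s$-null set, which is empty if $n\le4$.

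Now let $u$ be as in the theorem and let $z\in F(u)$. Theorem \ref{LIP}, applied to $u_{z,1-|z|}$, shows that $u_{z,\rho}\in\M(\sigma_*)$ as soon as $2\rho\le r_0(1-|z|)$ and $\kappa\rho^\beta\le\sigma_*$. So the singular set of $u$ is $\cH^s$-null for every admissible $s$, and empty if $n\le4$. This proves the bound on its dimension.

Finally, take $s=n-1$ and $\alpha=\min\{\beta,1\}/2$. For $z\in F(u)\cap B_{1/2}$ the radius $\rho$ can be chosen depending only on $n,\kappa,\beta$. At most $C\rho^{-n}$ of the balls $B_\rho(z)$ cover $F(u)\cap B_{1/2}$, and each contains a part of $F(u)$ of measure at most $2N\rho^{n-1}$. This proves the bound on the measure.
\end{proof}

The number $5$ enters only through Theorem \ref{min}. The recent preprint \cite{O}, on which we do not rely, replaces it by $7$ for minimizers. The proof above transfers any such improvement to almost minimizers.

\end{document}
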